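\documentclass[11pt, nobibnotes, prl,amsmath]{revtex4}
\usepackage{amsmath, amssymb}

\newcommand{\av}[1]{\langle #1 \rangle}
\newcommand{\E}{\mathcal{E}}
\newcommand{\hr}{\hat{\bf r}}
\newcommand{\hy}{\hat{\bf y}}

\begin{document}

\title{Proof that Four Unit Charges with a Light Neutral Pair are Unstable.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that four nonrelativistic Coulomb charges
$(m_1^+,m_2^-,m_3^+,m_4^-)$ have no bound state if $m_3+m_4$ is at most
$0.451$ times the reduced mass of the pair (1,2). In terms of Jacobi
masses this raises the constant in the instability condition of Gridnev
and Greiner from $0.067$ to $0.405$. The best possible constant is less
than $1$. In particular, the muonic hydrogen-antihydrogen molecule
$p\,\overline p\,\mu^+\mu^-$ is unstable.
\end{abstract}

\maketitle

\section{Introduction}

The production of antihydrogen \cite{experiment} brought back the question
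of whether an atom can bind its antiatom by Coulomb forces alone. For the
family $(m_1^+,m_1^-,m_3^+,m_3^-)$ numerical work places the loss of binding
near $m_1/m_3=2.2$ \cite{bressani,review,richard}. Gridnev and Greiner
\cite{gg} proved instability for mass ratios above about $59$, and we know
of no later improvement. Their result settles hydrogen-antihydrogen, but
not its muonic analogue, where the ratio is $8.88$. This Letter has two
purposes: (i) to enlarge the proven domain of instability for arbitrary
masses, (ii) to bring the critical ratio of Jacobi masses within a factor
$2.5$ of its true value.

The mechanism is screening: a heavy neutral pair is small and hard to
polarize, so it attracts light particles only weakly. Thirring
\cite{thirring} turned this into a proof for two negative charges and a
fixed nucleus by projecting on the ground state of the atom. His constant
was improved in \cite{ggmt}. Martin, Richard and Wu \cite{mrw} reached
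finite masses through convexity in the inverse masses. The method of
\cite{ggg} treats three finite masses by discarding the positive part of the
interaction between the fragments, and \cite{gg} extends it to four.

The Jacobi masses of the two pairs are $\mu_x=m_1m_2/(m_1+m_2)$ and
$\mu_y=m_3m_4/(m_3+m_4)$. The mass $\mu_R$ of their relative motion is given
by $\mu_R^{-1}=(m_1+m_2)^{-1}+(m_3+m_4)^{-1}$. Let $H$ be the Hamiltonian with
the center of mass removed, in units where $\hbar$ and the charge equal $1$.
Two separated pairs have the energy $E_{th}=-(\mu_x+\mu_y)/2$, which lies in
the essential spectrum. We shall prove that
\begin{equation}\label{result}
m_3+m_4\le 0.451\,\mu_x \;\Longrightarrow\; \text{Instability}.
\end{equation}
Here Instability means that $\langle\psi|H-E_{th}|\psi\rangle>0$ for every
nonzero $\psi$ of finite kinetic energy. Thus $E_{th}$ is the lowest threshold
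and there is no bound state below it or at it. No further ordering of the
masses is assumed. Since $m_1+m_2\ge4\mu_x$, Eq.~(\ref{result}) gives
\begin{equation}\label{jacobi}
\mu_R\le 0.405\,\mu_x \;\Longrightarrow\; \text{Instability},
\end{equation}
where \cite{gg} has $0.067$. The symmetric family is therefore unstable for
$m_1/m_3\ge8.87$. The systems $p\,\overline p\,\mu^+\mu^-$,
$d\,\overline d\,\mu^+\mu^-$, $\tau^+\tau^-\mu^+\mu^-$ and
$p\,\overline p\,\mu^+e^-$ are all unstable, and none of them satisfies the
condition of \cite{gg}.

The best constants in Eqs.~(\ref{result}) and (\ref{jacobi}) are less than
$1$. Indeed, the negative hydrogen ion is stable \cite{hill}. By continuity
the ion $(m_1^+,m_2^-,m_4^-)$ stays stable for large $m_1$ and $m_4$ slightly
below $\mu_x$. For small $m_3$ this ion lies below both two-pair thresholds
and binds particle 3 in its Coulomb tail, although $\mu_R<m_3+m_4<\mu_x$.

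Our proof keeps the repulsion. From the works above we take the projection
and the bound on one repulsive term \cite{thirring}, an integral criterion
\cite{ggmt}, and convexity \cite{mrw}. Two further steps produce the gain.
When the heavy pair is excited, the repulsion between particles 1 and 3
offsets the attraction inside the light pair. The attraction between
particles 2 and 3, which does not commute with the projection, is shared
between the kinetic energy of particle 3 and the excitation energy of the
heavy pair, in a proportion that depends on the distance. A ground state
decomposition with completion of squares was also used recently for the
helium anion \cite{liang}; we need no result from that work.

We begin with a reduction and the notation. Scale the masses so that
$\mu_x=1$. Then $1/m_1+1/m_2=1$, and $H$ is affine in these inverse masses.
Hence $H$ is a convex combination of the Hamiltonians with
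$(m_1,m_2)=(\infty,1)$ and $(1,\infty)$, which have the same $E_{th}$. The
second turns into the first if we reverse all charges and exchange the labels
$1\leftrightarrow2$, $3\leftrightarrow4$. Our hypothesis is invariant under
this exchange, so it suffices to treat
\begin{equation}\label{ham}
H=\frac{{\bf p}_x^2}{2}-\frac1x+\frac{{\bf p}_r^2}{2m_3}
+\frac{{\bf p}_s^2}{2m_4}-\frac1y+\frac1r-\frac1s
-\frac1{|{\bf r}-{\bf x}|}+\frac1{|{\bf s}-{\bf x}|}.
\end{equation}
Here ${\bf x},{\bf r},{\bf s}$ are the positions of particles 2, 3, 4 relative
to particle 1, ${\bf y}={\bf r}-{\bf s}$, and $x=|{\bf x}|$ etc. We put
$M=0.451$ and $m_3=Mt$, so that
\[
0<t<1,\qquad m_4\le M(1-t),\qquad \mu_y\le Mt(1-t).
\]

Let $\phi_0=\pi^{-1/2}e^{-x}$, and let $\av{\cdot}$ be the average over
${\bf x}$ with weight $\phi_0^2$. Write $d=|{\bf r}-{\bf x}|$ and
${\bf n}=({\bf r}-{\bf x})/d$. Direct integration gives
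\begin{gather*}
L(r)\equiv\av d=r+\frac1r-\Bigl(\frac1r+\frac12\Bigr)e^{-2r},\qquad
S\equiv\frac1r-\av{1/d}=\Bigl(1+\frac1r\Bigr)e^{-2r},\\
\av{\bf n}=L'\hr,\qquad L'=1-N/r^2,\qquad N\equiv1-(1+r)^2e^{-2r}.
\end{gather*}
Both $L'$ and $N$ increase from $0$ to $1$. The fluctuation
$\tilde{\bf n}={\bf n}-\av{\bf n}$ satisfies
\begin{equation}\label{v}
v\equiv\av{|\tilde{\bf n}|^2}=1-L'^2=\frac{2N}{r^2}-\frac{N^2}{r^4}
\le\min\Bigl(1,\frac{2N}{r^2}\Bigr).
\end{equation}
The subscripts $\parallel$ and $\perp$ refer to the direction $\hr$.

Take a real $\psi\in C_0^\infty(\mathbb R^9)$ and write
$\psi=\phi_0(f+\xi)$, where $f=f({\bf r},{\bf s})$ and $\av\xi=0$. Define
\[
\E=\tfrac12\av{|\nabla_x\xi|^2},\qquad I=\av{\xi/d},\qquad
{\bf J}=\av{{\bf n}\xi}=\av{\tilde{\bf n}\xi}.
\]
An integral sign without limits will mean integration over ${\bf r}$ and
${\bf s}$. The first two terms of Eq.~(\ref{ham}), increased by $1/2$,
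contribute $\int\E$. The gap in the hydrogen spectrum gives
\begin{equation}\label{gap}
\E\ge\tfrac38\av{\xi^2}.
\end{equation}
We shall bound the remaining terms of $H$ in three groups.

First consider the repulsion between particles 2 and 4. By the Schwarz
inequality $\av{(f+\xi)^2/|{\bf s}-{\bf x}|}\ge f^2/L(s)$. Together with the
part $-f^2/s$ of the nuclear attraction this leaves $-V_T(s)f^2$, where
$V_T=1/s-1/L(s)\ge0$ is Thirring's potential. We claim that on $\mathbb R^3$
\begin{equation}\label{electron}
\Bigl(\frac1{2M}-\frac5{16}\Bigr){\bf p}_s^2\ge V_T(s).
\end{equation}
The Hardy--Littlewood--Bliss inequality \cite{bliss,ggmt} states that
$\int_0^\infty\chi^4s^{-3}ds\le\frac32(\int_0^\infty\chi'^2ds)^2$ if
$\chi(0)=0$. Applied along each ray, with the Schwarz inequality, it gives
$c\,{\bf p}_s^2\ge V_T$ whenever $c>0$ and
$c^2\ge\frac32\int_0^\infty s^3V_T^2\,ds$. Clearly $L\le s+1/s$. Also
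$L^2\le s^2+9/4$, because
\[
s^2e^{4s}\bigl(s^2+\tfrac94-L^2\bigr)
=\bigl(\tfrac{s^2}4-1\bigr)e^{4s}+(1+s^2)(2+s)e^{2s}-\bigl(1+\tfrac s2\bigr)^2
\]
has nonnegative Taylor coefficients. In fact its derivatives at $0$ vanish
up to order 5, and equal $64$, $1120$, $11264$ in orders 6, 7, 8. From order
9 on, the first two terms both contribute positively. Using the second bound
on $L$ for $s\le2$ and the first for $s\ge2$, we get
\[
\frac32\int_0^\infty s^3V_T^2\,ds\le
\frac32\Bigl(\frac94\ln\frac95-1+\frac1{10}\Bigr)<0.6338
<\Bigl(\frac1{2M}-\frac5{16}\Bigr)^2,
\]
which proves Eq.~(\ref{electron}).

Second, in the component $\xi$ we let particle 4 move in the field of
particles 1 and 3. For fixed ${\bf r}$ we claim that
\begin{equation}\label{twocenter}
\frac{{\bf p}_s^2}{2m_4}-\frac1s-\frac1y+\frac1r\ge\frac tr-m_4C(t),
\qquad C(t)=\max(0.72+0.56t,\;2t).
\end{equation}
By scaling we may set $m_4=1$ in this claim, and by linear interpolation
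we need only $t=0,\frac12,1$. The operator $h={\bf p}_s^2/2-1/s-1/y$ is a sum
of two hydrogen Hamiltonians, each bounded below by $-1$. So $h\ge-2$, which
is the case $t=1$. In the other two cases define $\nu>0$ by
$C+(1-t)/r=2/\nu^2$. We must show that $h+2/\nu^2\ge0$, and may assume
$\gamma\equiv\nu-1>0$. Put $k=r/\nu$ and $G=\gamma(2k+\nu)$, and define $q>0$
by $2q\tanh q=G$. In the elliptic coordinates $\lambda=(s+y)/r$,
$\eta=(s-y)/r$ take the function
$\Phi=(1+\lambda)^\gamma e^{-k\lambda}\cosh q\eta$, of a form familiar from
the theory of H$_2^+$. Then
\begin{align*}
\frac{r^2(\lambda^2-\eta^2)}{2\Phi}\Bigl(h+\frac2{\nu^2}\Bigr)\Phi
&=-\gamma(2k+1)-\gamma^2\frac{\lambda-1}{\lambda+1}
+(k^2-q^2)(1-\eta^2)+2q\eta\tanh q\eta\\
&\ge(k^2-q^2-G)(1-\eta^2),
\end{align*}
where we used $\eta\tanh q\eta\ge\eta^2\tanh q$. A Schr\"odinger operator
with a positive supersolution is nonnegative, so it suffices to have
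$k^2\ge q^2+G$. From $q\coth q\le1+q\tanh q$ we get $q^2\le G/2+G^2/4$.
Hence it is enough that
\begin{equation}\label{B}
B\Bigl(B+\frac{6\zeta}\nu\Bigr)\le1,\qquad
\zeta\equiv\frac\nu{2k}=\frac{2-C\nu^2}{2(1-t)},\qquad
B\equiv\frac G{2k}=\gamma(1+\zeta).
\end{equation}
Since $\zeta>0$ we have $\gamma<2/3$, and so
$1/\nu\le1-\gamma+\gamma^2-\gamma^3/2$. This gives
\begin{align*}
t=0:&\qquad 4B+(B+6\zeta/\nu)\le3.84+0.04\gamma+2.4\gamma^2(1-2\gamma)<4,\\
t=\tfrac12:&\qquad \tfrac{49}4B+(B+6\zeta/\nu)\le
6+8.5\gamma-14.5\gamma^2-19.25\gamma^3<7 .
\end{align*}
(The last cubic has its maximum, below $6.97$, near $\gamma=0.207$.) In both
cases the inequality of arithmetic and geometric means yields Eq.~(\ref{B}),
and Eq.~(\ref{twocenter}) follows.

Third comes the attraction between particles 2 and 3. Let
${\bf Z}=(\nabla_r+m_3{\bf n})(f+\xi)$. Since
$\mathrm{div}_r\,{\bf n}=2/d$,
\begin{equation}\label{square}
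\int\Bigl\langle\frac{|\nabla_r(f+\xi)|^2}{2m_3}-\frac{(f+\xi)^2}d\Bigr\rangle
=\int\Bigl(\frac{\av{|{\bf Z}|^2}}{2m_3}-\frac{m_3}2\bigl(f^2+\av{\xi^2}\bigr)\Bigr).
\end{equation}
We set
\[
\theta=e^{-z},\qquad z=0.3\,tr,
\]
and use the positivity of
$\av{|{\bf Z}-\av{\bf Z}-m_3(1-\theta)f\tilde{\bf n}|^2}$, which reads
\[
\av{|{\bf Z}|^2}\ge|\av{\bf Z}|^2+2m_3(1-\theta)f\av{{\bf Z}\cdot\tilde{\bf n}}
-m_3^2(1-\theta)^2vf^2 .
\]
The averages here are
\[
\av{\bf Z}=\nabla_rf+m_3L'\hr f+m_3{\bf J},\qquad
\av{{\bf Z}\cdot\tilde{\bf n}}=\mathrm{div}_r\,{\bf J}-2I+m_3vf-m_3L'J_\parallel .
\]
After integration by parts we find that Eq.~(\ref{square}) is at least
\begin{multline}\label{positron}
\int\Bigl\{\frac{|\nabla_rf|^2}{2m_3}+\theta\,{\bf J}\cdot\nabla_rf
+\frac{m_3}2|{\bf J}|^2-\Bigl(\av{1/d}+\frac{m_3}2\theta^2v\Bigr)f^2\\
+(\theta'+m_3\theta L')J_\parallel f-2(1-\theta)If-\frac{m_3}2\av{\xi^2}\Bigr\}.
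\end{multline}

We now combine the three groups. Put ${\bf D}_r=(\nabla_r+\mu_y\hy)f$ and
${\bf D}_s=(\nabla_s-\mu_y\hy)f$. Their sum is $\nabla_Rf$, where
$\nabla_R=\nabla_r+\nabla_s$ differentiates at fixed ${\bf y}$. Integration by
parts and the Schwarz inequality give
\begin{align}
&\int\Bigl\{\frac{|\nabla_rf|^2}{2m_3}+\frac{|\nabla_sf|^2}{2m_4}
+\Bigl(\frac{\mu_y}2-\frac1y\Bigr)f^2+\theta\,{\bf J}\cdot\nabla_rf\Bigr\}\nonumber\\
&\quad=\int\Bigl\{\frac{|{\bf D}_r+m_3\theta{\bf J}|^2}{2m_3}+\frac{|{\bf D}_s|^2}{2m_4}
-\frac{m_3}2\theta^2|{\bf J}|^2-\mu_y\theta\,\hy\cdot{\bf J}f\Bigr\}\nonumber\\
&\quad\ge\int\Bigl\{\frac{|\nabla_Rf|^2}{2M}+t\theta\,{\bf J}\cdot\nabla_Rf
-\frac{Mt(1-t)}2\theta^2|{\bf J}|^2-\mu_y\theta\,\hy\cdot{\bf J}f\Bigr\}.\label{kinetic}
\end{align}
By Eq.~(\ref{electron}), applied at fixed ${\bf y}$, the term $-V_Tf^2$ is
absorbed by the kinetic energy with $\frac5{16}|\nabla_Rf|^2$ to spare. To use
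the remainder we introduce
\[
g(r)=ML'-0.3\quad(r<3),\qquad g(r)=\frac1r-\frac2{r^2}\quad(r>3).
\]
This function jumps upwards at $r=3$, from $0.1028\ldots$ to $1/9$. Expanding
$\int|\nabla_Rf+g\hr f+\frac85t\theta{\bf J}|^2\ge0$ and dropping the
nonnegative surface term, we obtain
\begin{equation}\label{field}
\int\Bigl\{\frac5{16}|\nabla_Rf|^2+t\theta\,{\bf J}\cdot\nabla_Rf\Bigr\}\ge
\int\Bigl\{\frac5{16}\Bigl(g'+\frac{2g}r-g^2\Bigr)f^2-t\theta gJ_\parallel f
-\frac45t^2\theta^2|{\bf J}|^2\Bigr\}.
\end{equation}

In Eqs.~(\ref{positron})--(\ref{field}) the coefficients of $|{\bf J}|^2$ add
up to $\frac{Mt}2[1-\theta^2(1+\beta t)]$ with $\beta=8/(5M)-1<2.55$. We have
$\theta^2\le1/(1+0.6tr)$ and $|{\bf J}|^2\le v\av{\xi^2}$. So these terms are
together at least $-j(r)t^2\av{\xi^2}$, where
\[
j(r)=\frac M2\min\Bigl(1,\frac2{r^2}\Bigr)(2.55-0.6r)_+ .
\]
The other multiples of $\av{\xi^2}$ have the total coefficient
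$t/r+\mu_y/2-m_3/2-m_4C(t)$. It decreases with $m_4$, so we may evaluate it at
$m_4=M(1-t)$. We arrive at the main inequality
\begin{gather}
\langle\psi|H-E_{th}|\psi\rangle\ge\int Q,\label{main}\\
Q=\Bigl(\frac F{r^2}-\frac{Mt}2\theta^2v\Bigr)f^2
+\theta\,(w\hr-\mu_y\hy)\cdot{\bf J}f-2(1-\theta)If
+\E+\Bigl(\delta-\frac38\Bigr)\av{\xi^2},\nonumber
\end{gather}
in which
\begin{gather*}
F=r^2S+\tfrac5{16}(r^2g'+2rg-r^2g^2),\qquad w=t(ML'-g-0.3),\\
\delta=\delta_0+\frac tr-j(r)t^2,\qquad
\delta_0=\frac38-M\Bigl(\frac{t^2}2+(1-t)C(t)\Bigr).
\end{gather*}
The form $Q$ contains no derivatives of $f$ or $\xi$ in ${\bf r}$ or
${\bf s}$. We shall prove that it is positive at each point, for which we
need bounds on ${\bf J}$, $I$ and $\delta$.

For ${\bf J}$, put $u=x/r$ and denote by a bar the average over the directions
of ${\bf x}$. For $u\le1$ we have $\overline{n_\parallel}=1-u^2/3$ and
$\overline{n_\perp^2}=u^2\varphi(u)$. For $u\ge1$ we have
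$\overline{n_\parallel}=2/(3u)$ and $\overline{n_\perp^2}=\varphi(1/u)$. Here
\[
\varphi(u)=\frac12\int_0^\pi\frac{\sin^3\vartheta\,d\vartheta}{1-2u\cos\vartheta+u^2}
=\frac23-\sum_{l\ge1}\frac{2u^{2l}}{(4l^2-1)(2l+3)}\ge\frac23-\frac{u^2}6
\qquad(u\le1),
\]
the last step because $\varphi(1)=1/2$. Now
$(1-n_\parallel)^2=2(1-n_\parallel)-n_\perp^2$. Its angular average is at most
$u^4/6$ for $u\le1$, and at most $\frac43-\frac4{3u}+\frac1{6u^2}$ for $u\ge1$.
Both are at most $\frac8{45}u^4$. (The second expression divided by $u^4$ has
the maximum $0.1776\ldots$ at $1/u=(10-\sqrt{52})/3$.) As $\av{x^4}=45/2$,
we get $\av{\tilde n_\parallel^2}\le(4-N^2)/r^4$. By axial symmetry each
transverse component of ${\bf n}$ has variance at most $v/2\le1/r^2$. Hence
\begin{equation}\label{J}
|J_\parallel|^2\le\frac4{r^4}\av{\xi^2},\qquad
|{\bf J}_\perp|^2\le\frac1{r^2}\av{\xi^2},\qquad
|{\bf J}|^2\le\sigma^2\av{\xi^2},
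\end{equation}
where $\sigma^2\le v$ is the largest eigenvalue of the covariance matrix of
${\bf n}$. We have $r^2\sigma^2\le1$ for $r\ge2$, and $r^2\sigma^2\le1.3$ for
all $r$. To see the latter, bound $r^2\av{\tilde n_\parallel^2}$ by the
increasing function $r^2v$ for $r\le5/3$, and by the decreasing function
$(4-N^2)/r^2$ for $r\ge5/3$.

For $I$, expand $\xi=\sum\xi_l$ in angular momenta of ${\bf x}$, so that
$\E=\sum\E_l$. A hydrogen atom of charge $l+1$ has lowest energy $-1/2$ in the
sector $l$, which means that $\E_l\ge l\av{\xi_l^2/x}$. For $l=0$ we use
Eq.~(\ref{gap}) instead, and subtract the constant $1/r$ from $1/d$, as
$\av{\xi_0}=0$ permits. The multipole expansion of $1/d$ and the Schwarz
inequality then give $I^2\le U\E$ with
\[
r^2U=\frac83\av{(1-1/u)_+^2}+\sum_{l\ge1}\frac{\av{x\kappa_l}}{l(2l+1)},
\qquad\kappa_l=\min(u^{2l},u^{-2l-2}).
\]
The first average equals $e^{-2r}$. In
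$\av{x\kappa_l}=\int_0^\infty4x^4e^{-2x}\kappa_l\,dx/x$ we replace
$4x^4e^{-2x}$ by its maximum $64e^{-4}$. The sum is then at most
$32e^{-4}\sum_{l\ge1}1/(l^2(l+1))=32e^{-4}(\pi^2/6-1)$, so that
\begin{equation}\label{U1}
r^2U\le0.378+\tfrac83e^{-2r}.
\end{equation}
For $r\ge1$ there is a second bound. Since $8(1-1/u)^2\le u^2-1$ for $u\ge1$,
the terms $l=0$ and $l=1$ add up to at most $\av{xu^2}/3=5/(2r^2)$. For
$l\ge2$ write $\kappa_l=(x^2/r^2)\kappa_lu^{-2}$ and replace $4x^6e^{-2x}$ by
its maximum $2916e^{-6}$. With $\sum_{l\ge2}1/(2l(l-1)(l+2))=7/72$ this gives
\begin{equation}\label{U2}
r^4U\le\tfrac52+\tfrac7{72}\,2916\,e^{-6}<\tfrac83(1.1)^2\qquad(r\ge1).
\end{equation}

For $\delta$, note that $\delta_0\ge0.05+0.072t$ if $t\le1/2$, and
$\delta_0=0.375-0.902t+0.6765t^2$ if $t\ge1/2$. It follows that
\[
\delta_0\ge0.05+0.033t,\qquad
\delta_0\ge\frac t{24}+0.04t^2+\frac13t(1-t)^2 .
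\]
For $t\le1/2$ use $t(1-t)^2\le4/27$. For $t\ge1/2$ use $t(1-t)^2\le(1-t)/4$;
the two resulting quadratics have negative discriminants. Next,
$j\le1/r-1/3+0.04$ for $r\le3$. This needs checking only at $r=\sqrt2$ and
$r=3$, by monotonicity for $r\le\sqrt2$ and convexity in $1/r$ beyond. For
$r\ge3$ we have $j\le1/(8r)$. Therefore
\begin{align}
\delta&\ge\tfrac38t+t(1-t)^2/r&&(r\le3),\label{d1}\\
\delta&\ge\delta_1\equiv0.05+t(0.033+0.875/r),\quad\delta_1<\tfrac38&&(r\ge3).\label{d2}
\end{align}

It remains to check the sign of $Q$. We shall use two elementary facts. The
function $(1-e^{-z})^2/z$ increases for $z\le1.25$ and never exceeds $0.4073$.
Also $tr\theta^2\le1/(0.6e)$.

Let $r<3$. Then $w=0$, and $L''+2L'/r=2\av{1/d}$ gives
\[
F\ge0.718(r+r^2)e^{-2r}+0.0943r-\tfrac5{16}r^2g^2 .
\]
By Eqs.~(\ref{gap}) and (\ref{d1}) the last two terms of $Q$ are at least
$t\E+t(1-t)^2\av{\xi^2}/r$. We complete one square with $t\E$ and the term in
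$I$, and another with the rest and the term in ${\bf J}$. The result is
\[
r^2Q\ge\Bigl(F-\frac{Mt}2\theta^2r^2v-\frac{M^2}4tr\theta^2\,r^2\sigma^2
-r^2U\frac{(1-\theta)^2}t\Bigr)f^2 .
\]
By Eq.~(\ref{U1}) and the two facts above, the bracket is positive for all
$t$ provided that
\begin{multline}\label{inner}
0.1383\,rv+0.0312\,r^2\sigma^2+\tfrac5{16}r^2g^2
+\bigl(0.378+\tfrac83e^{-2r}\bigr)(1-e^{-0.3r})^2\\
<0.718(r+r^2)e^{-2r}+0.0943r .
\end{multline}
We verify this on three intervals.

(a) For $r\le1$ use $v\le1$, $\sigma\le1$, $|g|\le0.3$,
$(1-e^{-0.3r})^2\le0.09r^2$ and $re^{-2r}\le1/(2e)$. The left side is below
$0.276r$ and the right side is above $0.288r$.

(b) For $1\le r\le2$ the function $N$ is concave, and its tangent at $5/4$
gives $N\le0.47r$. Also $|g|\le0.057$ and $r^2\sigma^2\le1.3$. By
Eq.~(\ref{v}) the first three terms add up to less than $0.175$. Since
$(1-e^{-0.3r})^2\le0.1018r$, the right side minus the fourth term is at least
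$(0.718r^2+0.446r)e^{-2r}+0.0558r$. This function decreases on $[1,2]$ and
exceeds $0.180$ at $r=2$.

(c) For $2\le r\le3$ we have $r^2\sigma^2\le1$ and
$0<rg\le0.151r-0.376/r$. Also $(1-e^{-0.3r})^2\le0.15r-0.096$, because this
holds at $r=2$ and the slope of the left side is at most $0.15$. With
$rv\le2N/r$ it suffices to show that
\begin{multline*}
\frac{0.2766}r+0.0312+\frac5{16}\Bigl(0.151r-\frac{0.376}r\Bigr)^2
+0.378(0.15r-0.096)-0.0943r\\
<\Bigl(0.718r^2+0.5946r+0.8092+\frac{0.2766}r\Bigr)e^{-2r}.
\end{multline*}
Both sides are convex on $[2,3]$. The left side is below $0.063$ at $r=2$ and
below $0.008$ at $r=3$. The tangent to the right side at $r=5/2$ is above
$0.078$ and $0.013$ at these points. This proves Eq.~(\ref{inner}).

Now let $r>3$. Then $rF\ge\frac54(1-1/r)$. By Eqs.~(\ref{gap}) and (\ref{d2})
the last two terms of $Q$ are at least $\frac83\delta_1\E$. Split $\xi$ into
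its even and odd parts under rotation by $\pi$ about $\hr$. Both have mean
zero, and $\E$ is the sum of their energies. The quantities $I$ and
$J_\parallel$ depend only on the even part, and ${\bf J}_\perp$ only on the odd
part. Completing the square for each part, with Eqs.~(\ref{gap}), (\ref{J})
and (\ref{U2}), we find that $Q$ is at least a positive multiple of $f^2$ if
\begin{equation}\label{outer}
Mtr\theta^2\Bigl(1+\frac{Mt(1-t)^2}{4\delta_1}\Bigr)+\frac{\Xi^2}{r\delta_1}
<\frac54\Bigl(1-\frac1r\Bigr),\qquad
\Xi=1.1(1-\theta)+\theta(\mu_y+|w|).
\end{equation}
Here $w/t=0.151-1/r+(2-MN)/r^2$ with $1.549\le2-MN\le1.567$. So
$|w|\le w_0t$, where $w_0=0.028$ for $r\le6$ and $w_0=0.151$ for all $r>3$.
Then $\mu_y+|w|\le(M+w_0)^2/(4M)$, and consequently
\begin{equation}\label{Xi}
\Xi^2\le1.21\,Y,\qquad Y\equiv(1-e^{-z-b})^2\le0.4073(z+b),
\end{equation}
with $b=0.123$ for $r\le6$ and $b=0.202$ for $r>6$. Two intervals remain.

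(d) For $3<r\le6$ we have $\delta_1\ge0.05+0.178t\ge0.188\sqrt t$ and
$\sqrt t(1-t)^2<0.2863$. Hence the first term of Eq.~(\ref{outer}) is below
$0.325$. By Eq.~(\ref{Xi}) the second is at most
\[
\frac{0.493\,(0.3tr+0.123)}{0.05r+t(0.875+0.033r)}
\le\frac{0.493\,(0.3r+0.123)}{0.875+0.083r},
\]
since the first fraction increases with $t$. The last function is concave.
Its tangent at $r=6$, increased by $0.325$, is below $0.818$ at $r=3$ and
below $1.016$ at $r=6$. The right side of Eq.~(\ref{outer}) is concave, and
equals $5/6$ and $25/24$ at these points. So Eq.~(\ref{outer}) holds.

(e) For $r>6$ we use $z\le0.232(2e^z-1)$ and
$1-Y\ge e^{-b}e^{-2z}(2e^z-1)$, which give $ze^{-2z}\le0.284(1-Y)$. With
$\delta_1\ge0.05$ and $t(1-t)^2\le4/27$, the first term of Eq.~(\ref{outer})
is at most $0.57(1-Y)$. By Eq.~(\ref{Xi}),
\[
r^2\delta_1\ge0.05r^2+3.576z\ge K+8.77Y,\qquad K\equiv0.05(r-1.36)^2 .
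\]
Maximizing over $Y\ge0$, we bound the left side of Eq.~(\ref{outer}) by
\[
0.57(1-Y)+\frac{1.21\,rY}{K+8.77Y}\le
0.57+\frac{\bigl(1.1\sqrt r-\sqrt{0.57K}\bigr)_+^2}{8.77}.
\]
The expression in parentheses is at most
$1.1\sqrt r-0.1688(r-1.36)\le2.022$. The bound is therefore below $1.037$,
while the right side of Eq.~(\ref{outer}) exceeds $25/24$.

Thus $Q\ge0$ almost everywhere, and Eq.~(\ref{main}) gives $H\ge E_{th}$.
Since Eqs.~(\ref{inner}) and (\ref{outer}) are strict, at each $r$ we can keep
back a small fraction of $\E$ when completing the squares. By Eq.~(\ref{gap})
this gives $Q\ge\epsilon(r)(f^2+\av{\xi^2})$ with a measurable function
$\epsilon(r)>0$. Hence $H-E_{th}\ge\epsilon(r)$, first on $C_0^\infty$ and then,
by Fatou's lemma, on all functions of finite kinetic energy. This excludes a
bound state at the threshold as well, and proves Eq.~(\ref{result}). We chose
$\theta$ and $g$ simple enough for every step to be checked by hand, and the
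constant $0.451$ is not claimed to be optimal. The true constant in
Eq.~(\ref{jacobi}) lies between $0.405$ and $1$, and its value remains open.

\begin{thebibliography}{99}

\bibitem{experiment}
M. Amoretti {\em et al.}, Nature (London) {\bf 419}, 456 (2002).

\bibitem{bressani}
D. Bressanini, M. Mella and G. Morosi, Phys.~Rev.~A {\bf 55}, 200 (1997);
{\bf 57}, 4956 (1998).

\bibitem{review}
E.A.G. Armour, J.-M. Richard and K. Varga, Phys.~Rep. {\bf 413}, 1 (2005).

\bibitem{richard}
J.-M. Richard, {\em Stability of the Hydrogen Molecule and Related Issues},
arXiv:2606.31622.

\bibitem{gg}
D.K. Gridnev and C. Greiner, Phys.~Rev.~Lett. {\bf 94}, 223402 (2005),
arXiv:math-ph/0502029.

\bibitem{thirring}
W. Thirring, {\em A Course in Mathematical Physics}, Vol.~3: {\em Quantum
Mechanics of Atoms and Molecules} (Springer, New York).

\bibitem{ggmt}
V. Glaser, A. Martin, H. Grosse and W. Thirring, {\em A family of optimal
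conditions for the absence of bound states in a potential}, in {\em Studies in
Mathematical Physics}, edited by E.H. Lieb, B. Simon and A.S. Wightman
(Princeton University Press, 1976), p.~169.

\bibitem{mrw}
A. Martin, J.-M. Richard and T.T. Wu, Phys.~Rev.~A {\bf 46}, 3697 (1992).

\bibitem{ggg}
D.K. Gridnev, C. Greiner and W. Greiner, {\em Stability of Three Unit Charges.
Necessary Conditions}, arXiv:math-ph/0502022.

\bibitem{hill}
R.N. Hill, J.~Math.~Phys. {\bf 18}, 2316 (1977).

\bibitem{liang}
H. Liang, {\em Absence of binding for the helium anion}, arXiv:2611.19370.

\bibitem{bliss}
G.A. Bliss, J.~London Math.~Soc. {\bf 5}, 40 (1930).

\end{thebibliography}
\end{document}
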